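# A short proof of the uniform-in-time mean-field limit for the one-dimensional singular Cucker–Smale model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the theorem of Choi and Zhang on the Cucker–Smale model on the line with weight $|x|^{-\beta}$, $0<\beta<1$. One $L^p$ inequality for random variables yields existence, confinement, flocking, stability and the uniform-in-time mean-field limit. A difference quotient in time then yields the kinetic equation in symmetrized weak form, with no restriction on $\beta$ or on the compactly supported data. The last section shows that the singular force is absolutely integrable, so the theorem also holds under the strictest reading of "measure-valued solution".

## 1. The theorem

Fix $\beta\in(0,1)$. Put $\theta=1-\beta$ and $\psi(r)=|r|^{-\beta}$, with $\psi(0)\cdot0=0$. The particle system is
$$\dot x_i=v_i,\qquad \dot v_i=\sum_{j=1}^N m_j\,\psi(x_j-x_i)(v_j-v_i),\tag{P}$$
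where $m_j>0$ and $\sum m_j=1$. A solution has locally absolutely continuous velocities, and each summand is locally integrable in time. Its empirical measure is $\mu^N_t=\sum_i m_i\delta_{(x_i(t),v_i(t))}$.

The kinetic equation is
$$\partial_t\mu+v\,\partial_x\mu+\partial_v(\mathcal A[\mu]\mu)=0,\qquad \mathcal A[\mu](x,v)=\int\psi(x-y)(w-v)\,\mu(dy\,dw).$$
The weak formulation stated in [CZ] is
$$\langle\mu_t,\varphi_t\rangle-\langle\mu_0,\varphi_0\rangle=\int_0^t\langle\mu_s,\ \partial_s\varphi+v\,\partial_x\varphi+\mathcal A[\mu_s]\,\partial_v\varphi\rangle\,ds,\qquad\varphi\in C^1_c.\tag{W}$$
The symmetrized formulation **(S)** of [PP2] takes $\partial_v\varphi$ Lipschitz in $(x,v)$ and writes the force term as
$$-\frac12\int_0^t\!\iint\psi(x-y)(v-w)\big(\partial_v\varphi_s(x,v)-\partial_v\varphi_s(y,w)\big)\,d\mu_s\,d\mu_s\,ds .$$

Let $\mathcal P_R$ be the set of probability measures on $[-R,R]^2$ with mean zero. The constants $C,C_0$ in the theorem depend only on $\beta$ and $R$.

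**Theorem.** To each $\mu_0\in\mathcal P_R$ corresponds a $W_\infty$-continuous curve $(\mu_t)_{t\ge0}$ of probability measures with uniformly bounded supports. It satisfies (S) and (W), with all integrals absolutely convergent. For every $p\in[1,\infty]$ the following hold.

**(i) Mean-field limit.** If $\mu^N_0\in\mathcal P_R$, then
$$\sup_{t\ge0}W_p(\mu_t^N,\mu_t)\le C\,W_p(\mu_0^N,\mu_0)^{\theta^2}.$$
There are solutions of (P) for which the left side tends to $0$ as $N\to\infty$. For $p<\infty$ one can take $m_i=1/N$.

**(ii) Stability and uniqueness.** If $\tilde\mu_0\in\mathcal P_R$, then
$$\sup_{t\ge0}W_p(\mu_t,\tilde\mu_t)\le C\,W_p(\mu_0,\tilde\mu_0)^{\theta^2}.$$
If any sequence of empirical measures of (P) converges to $\mu_0$ in $W_p$ at time $0$, it converges to $\mu_t$ at every time $t$.

**(iii) Flocking.** $\|v\|_{L^p(\mu_t)}\le e^{-\psi(C_0)t}\|v\|_{L^p(\mu_0)}$.

This contains the main theorem of Choi and Zhang [CZ, Theorem 4.1]. Two points of comparison need comment.

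- They state (ii) as $W_p(\mu_t,\tilde\mu_t)\le G\,W_p(\mu_0,\tilde\mu_0)$ with $G$ independent of $t$. For distinct data, take $G=C\,W_p(\mu_0,\tilde\mu_0)^{\theta^2-1}$. Remark 1 shows that $G$ cannot depend on $\beta$ and $R$ alone.
- Unequal masses, which they also use, are necessary for $p=\infty$. A two-point measure with irrational masses is not a $W_\infty$ limit of equal-mass empirical measures.

### Previous work

Mucha and Peszek [MP] constructed measure solutions for $\beta<1/2$ in every dimension.

Choi and Zhang [CZ] treat all $\beta<1$ on the line, using the first-order reduction of [HKPZ, ZZ]. They take particle existence, confinement and flocking from [ZZ, HKZ], and prove a particle stability estimate. For the comparison of systems of different sizes, and for the fact that the limit solves the equation, they refer to [HKZ], which concerns regular weights.

Peszek and Poyato [PP1, PP2] observe that [CZ] in effect uses the first-order equation as a relaxed notion of solution. They obtain (S) through a theory of fibered gradient flows, which also covers a matrix-weighted model in higher dimensions. Their existence result [PP2, Theorem 1.2] assumes
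$$\iint|\omega-\omega'|^{(2-3\beta)/(1-\beta)}\,d\nu\,d\nu<\infty,$$
where $\nu$ is the law of the natural velocity $\omega$ defined below. This restricts the data when $\beta>2/3$.

### What is new

1. **Sections 2 and 3** obtain the solutions and (i)–(iii) from one inequality. A solution is compared with zero, with its own time shift, and with another solution. This replaces everything imported from [ZZ, HKZ].
2. **Section 4** proves (S) by a short direct argument, without gradient-flow theory and without the assumption of [PP2]. This completes the proof for the symmetrized notion of solution.
3. **Section 5** proves that the force is absolutely integrable, which the literal form (W) requires. This step is absent from [CZ], and I know of no earlier proof for $\beta>1/2$. Sections 4 and 5 are independent of each other.

The computation in Lemma 1 is that of [CZ, Theorem 3.1], carried out on a probability space. Lifting measures to random variables is a standard device; see [CSS], and [CCT] for alignment with Lipschitz weights. The time-shift argument is classical for monotone operators [B].

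## 2. The first-order equation

Let $\Psi(r)=\int_0^r\psi=\operatorname{sgn}(r)|r|^\theta/\theta$ and $\kappa=4/\theta$. For $y\ne z$,
$$\psi\big(\max(|y|,|z|)\big)\le\frac{\Psi(y)-\Psi(z)}{y-z}\le\kappa\,\psi\big(\max(|y|,|z|,|y-z|)\big).\tag{1}$$
The lower bound is clear. For the upper bound, symmetry and scaling reduce to $y=1>z\ge-1$. Then $1-\operatorname{sgn}(z)|z|^\theta\le2(1-z)$ and $|y-z|\le2$, which suffices. In particular, $|\Psi(y)-\Psi(z)|\le\kappa|y-z|^\theta$.

We work on an arbitrary probability space. A star denotes an independent copy, $\mathbb E_*$ integrates over that copy, and $\mathbb E$ integrates over everything. Set
$$B(X)=\mathbb E_*\Psi(X-X_*).$$
Oddness of $\Psi$, its Hölder bound and Jensen's inequality give
$$\mathbb EB(X)=0,\qquad\|B(X)-B(Y)\|_p\le2\kappa\|X-Y\|_p^\theta.\tag{2}$$
Given bounded random variables $(X_0,V_0)$, consider
$$\dot X_t=\omega-B(X_t),\qquad \omega:=V_0+B(X_0),\tag{3}$$
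and write $V=\dot X$. A *solution* is a $C^1$ curve in $L^\infty$. We use its representative with $C^1$ paths.

**Lemma 1.** Let $X,Y$ solve (3) on $[0,T]$ with natural velocities $\omega,\tilde\omega$, and let $Z=X-Y$. For $1\le p\le\infty$,
$$\|Z_t\|_p\le e^{-\lambda t}\|Z_0\|_p+\|\omega-\tilde\omega\|_p\int_0^te^{-\lambda s}\,ds .$$
This always holds with $\lambda=0$. It holds with $\lambda=\psi(D)$ if $\mathbb EZ=0$ and $|X-X_*|,|Y-Y_*|\le D$ on $[0,T]$.

*Proof.* Let $1<p<\infty$ and $j(z)=|z|^{p-2}z$. Exchanging the two copies gives
$$\frac1p\frac d{dt}\mathbb E|Z|^p=\mathbb E[j(Z)(\omega-\tilde\omega)]-\frac12\mathbb E\Big[\big(j(Z)-j(Z_*)\big)\big(\Psi(X-X_*)-\Psi(Y-Y_*)\big)\Big].$$
The two arguments of $\Psi$ differ by $Z-Z_*$, so the last expectation is nonnegative. Under the additional assumptions, (1) bounds it below by
$$\lambda\,\mathbb E\big[(j(Z)-j(Z_*))(Z-Z_*)\big]=2\lambda\,\mathbb E|Z|^p .$$
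Hence $\frac d{dt}\|Z\|_p\le\|\omega-\tilde\omega\|_p-\lambda\|Z\|_p$ whenever $\|Z\|_p>0$. Integrate, and let $p\to1$ or $p\to\infty$ for the endpoints. ∎

We will use two elementary facts about a real $C^1$ function $r(t)$.

- Its zeros with $\dot r\ne0$ are isolated, so $\dot r=0$ a.e. on $\{r=0\}$.
- If $\psi(r)\dot r$ is locally integrable, then $\Psi(r)$ is its primitive. To see this, apply the chain rule with $\psi_n=\min(\psi,n)$ and let $n\to\infty$.

**Lemma 2.** On $\{1,\dots,N\}$ with probabilities $m_i$, equation (3) is equivalent to (P).

*Proof.* Integrating (P) gives (3). Differentiating (3) gives (P), provided $\psi(r)\dot r$ is locally integrable for each $r=x_i-x_j$. To check this, write
$$\dot r=\delta-k,\qquad\delta=\omega_i-\omega_j,\qquad k=B(x)_i-B(x)_j.\tag{4}$$
Here $k$ has the sign of $r$, and $|k|\le\kappa|r|^\theta$. We may assume $\delta\ge0$.

If $\delta=0$, then $|r|$ is nonincreasing, so $\int\psi(r)|\dot r|\le\Psi(|r(0)|)$.

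If $\delta>0$, then $\dot r<0$ only where $\kappa|r|^\theta>\delta$, so $\psi(r)(\dot r)_-$ is locally bounded. Therefore
$$\int_0^T\psi_n(r)|\dot r|\,dt=\int_{r(0)}^{r(T)}\psi_n+2\int_0^T\psi_n(r)(\dot r)_-\,dt$$
is bounded uniformly in $n$. ∎

## 3. Construction and proof of (i)–(iii)

First consider solutions of (3) whose data have laws in $\mathcal P_R$. By (2), they satisfy $\mathbb EX_t=0$.

**Comparison with zero.** Let $M=\sup_{t\le T}\|X_t\|_\infty$. Lemma 1 with $Y=0$ gives
$$M\le R+(2M)^\beta\big(R+\Psi(2R)\big).$$
Since $\beta<1$, this forces $2M\le C_0$ for some $C_0\ge1$ independent of $T$. We may therefore use $\lambda=\psi(C_0)$ for any two such solutions.

**Comparison with a time shift.** The curve $X_{t+\tau}$ solves (3) with the same $\omega$. Apply Lemma 1, divide by $\tau$, and let $\tau\downarrow0$:
$$\|V_t\|_p\le e^{-\psi(C_0)t}\|V_0\|_p.\tag{5}$$

**Comparison with another solution.** Let $\varepsilon\le3R$ be the $L^p$ distance between the two data. By (2), $\|\omega-\tilde\omega\|_p\le C\varepsilon^\theta$. Lemma 1 gives $\|X_t-\tilde X_t\|_p\le C\varepsilon^\theta$. Applying (2) to $V=\omega-B(X)$, we obtain
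$$\sup_{t\ge0}\|(X_t,V_t)-(\tilde X_t,\tilde V_t)\|_p\le C\varepsilon^{\theta^2}.\tag{6}$$

**Existence.** Divide $[-R,R]^2$ into $\lfloor\sqrt N\rfloor^2$ equal squares. Replace $(X_0,V_0)$ by its conditional expectation given the square containing it. The new data take at most $N$ values, have laws in $\mathcal P_R$, and converge in $L^\infty$ to $(X_0,V_0)$.

For these data, (3) is a finite system with continuous right side. Peano's theorem gives a solution, which is global because $2M\le C_0$. By (6), these solutions and their derivatives are Cauchy in $L^\infty$, uniformly in $t$. Their limit solves (3).

Adding an affine function of $t$ handles bounded data with nonzero mean. Lemma 1 with $\lambda=0$ gives uniqueness.

**Passing to laws.** Define $\mu_t=\operatorname{Law}(X_t,V_t)$. This depends only on $\mu_0$. Indeed, by uniqueness, $X$ is the solution on the probability space $(\mathbb R^2,\mu_0)$ composed with $(X_0,V_0)$.

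Now (5) is (iii). Applying (6) on an optimal coupling of the initial measures gives the inequality in (ii). By Lemma 2, it also gives the inequality in (i).

The grid data converge in $W_\infty$, and splitting atoms gives exactly $N$ particles. For $p<\infty$ one can instead take equal-mass empirical measures on $[-R,R]^2$ converging weakly to $\mu_0$. After subtracting their means, they lie in $\mathcal P_{2R}$ and converge in $W_p$.

Finally, suppose only that $W_p(\mu_0^N,\mu_0)\to0$. Take optimal couplings and apply (2) and Lemma 1 with $\lambda=0$. This gives $W_p(\mu^N_t,\mu_t)\to0$ for each $t$, completing (i)–(iii). ∎

**Remark 1.** Take two particles of mass $1/2$, with positions $\pm r/2$ and initial velocities $\pm1/2$. Then $\dot r=1+\Psi(r(0))-\Psi(r)$, so $r(t)\to\Psi^{-1}(1+\Psi(r(0)))$. The data with $r(0)=0$ and $r(0)=\varepsilon$ are within $\varepsilon/2$, while their limits are at distance of order $\varepsilon^\theta$. So no uniform Lipschitz constant is possible in (ii).

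**Remark 2.** Taking $\omega=\tilde\omega$ in Lemma 1 also gives, for these solutions, the exponential contraction at fixed natural velocity studied in [CZ, Section 5].

## 4. The kinetic equation in the form (S)

The velocity $V$ need not be $C^1$, but its time averages are. Put
$$r=X-X_*,\qquad u=V-V_*,\qquad V^\tau_t=\frac{X_{t+\tau}-X_t}\tau,\qquad u^\tau=V^\tau-V^\tau_*.$$
Let $a^\tau\ge0$ be the difference quotient of $\Psi$ between $r_t$ and $r_{t+\tau}$, taken to be zero if these coincide. By (3),
$$\dot V^\tau=-\mathbb E_*[a^\tau u^\tau],\qquad\text{hence}\qquad\frac d{dt}\mathbb E(V^\tau)^2=-\mathbb E[a^\tau(u^\tau)^2].$$
As $\tau\downarrow0$, we have $V^\tau\to V$, and $a^\tau u^\tau\to\psi(r)u$ wherever $r\ne0$. The function $f=\sqrt{\psi(r)}\,|u|$ vanishes a.e. on $\{r=0\}$. Fatou's lemma therefore gives the energy inequality
$$\mathbb EV_T^2+\int_0^T\mathbb Ef^2\,dt\le\mathbb EV_0^2 .$$
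By (1), $a^\tau\le\kappa\psi(y)$ for every $y$ between $r_t$ and $r_{t+\tau}$. Thus $\sqrt{a^\tau}\,|r|\le C$, and
$$\sqrt{a^\tau}\,|u^\tau|\le\frac{\sqrt\kappa}\tau\Big|\int_{r_t}^{r_{t+\tau}}\!\sqrt\psi\,\Big|\le\sqrt\kappa\,f^\tau,\qquad f^\tau(t):=\frac1\tau\int_t^{t+\tau}f\,ds.$$

For a test function as in (S), the chain rule and symmetry give
$$\frac d{dt}\mathbb E\varphi_t(X,V^\tau)=\mathbb E\big[(\partial_t\varphi+V\partial_x\varphi)(X,V^\tau)\big]-\frac12\mathbb E\Big[a^\tau u^\tau\big(\partial_v\varphi(X,V^\tau)-\partial_v\varphi(X_*,V_*^\tau)\big)\Big].$$
The last integrand is bounded in absolute value by
$$C_\varphi\, a^\tau|u^\tau|\,(|r|+|u^\tau|)\le C'_\varphi\big(f^\tau+(f^\tau)^2\big).$$
On $\{r\ne0\}$ it converges to the integrand in (S). On $\{r=0\}$ it converges to $0$ a.e., because $f^\tau\to f=0$ there by Lebesgue's differentiation theorem.

By the Hardy–Littlewood maximal theorem in the time variable, $\sup_\tau f^\tau$ is square integrable. Integrating in time and applying dominated convergence proves (S). ∎

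## 5. Absolute integrability and the form (W)

**Proposition.** For $\mu_0\in\mathcal P_R$,
$$\int_0^\infty\!\iint\psi(x-y)|v-w|\,d\mu_t\,d\mu_t\,dt\le C.$$

This implies (W). Indeed, for almost every pair of paths, $\Psi(r)$ is then a primitive of $\psi(r)u$. By (3) and Fubini's theorem,
$$V_t=V_0+\int_0^t\mathcal A[\mu_s](X_s,V_s)\,ds\qquad\text{a.s.}$$
Apply the chain rule to $\varphi_t(X_t,V_t)$ and take expectations.

*Proof of the Proposition.* By Fatou's lemma and the approximation in Section 3, it suffices to treat (P), with a bound independent of the number and masses of the particles. We use a functional of pairs, in the spirit of Glimm's interaction functional.

Choose labels $a,b,c$ independently with probabilities $m_i$. For the pair $(a,b)$, define $r,\delta,k$ as in (4) and put $u=\dot r=\delta-k$. **In this proof pairs are oriented so that $r>0$, and $\mathbb E$ includes the factor $\mathbf 1_{r>0}$.** Thus $0<r\le C_0$ and $k\ge0$.

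Let $J$ be the pair consisting of the rightmost and leftmost of $a,b,c$. At almost every time, particles at the same position have the same $v$ and $\omega$, so ties may be broken arbitrarily.

For $A>1$ and $0<\ell\le1$, define
$$K=\mathbb E_c\,\psi(r_J+A\ell),\qquad Q=\frac1{(r+\ell)K},\qquad\sigma=\frac u{r+\ell},\qquad H=\kappa A.$$
Note that $Qu=\sigma/K$. Our aim is to bound $\int\mathbb E\sigma_+\,dt$ by a small power of $1/\ell$.

Enlarging the interval $[x_b,x_a]$ by a length $\Delta$ increases $r_J$ by between $0$ and $\Delta$. Since $r+\ell\le r_J+A\ell$, it also increases $(r+\ell)\psi(r_J+A\ell)$. Hence
$$\text{as the interval grows, $K$ and $Q$ decrease and $rQ$ increases.}\tag{7}$$
Moreover, (1) gives $k\le\kappa\,\mathbb E_c[r\psi(r_J)]\le\kappa\,\mathbb E_c[(r+\ell)\psi(r_J+\ell)]$, so
$$0\le Qk\le H.\tag{8}$$

**Step 1: a three-particle inequality.** We claim that
$$\mathbb E[Q\dot u\,\mathbf 1_{u>0}]\le-\tfrac12\mathbb E\sigma_+.\tag{9}$$
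Consider a triple $x_1<x_2<x_3$, with subscripts indicating pairs. Put $\xi=v_2-v_1$, $\eta=v_3-v_2$, and
$$\Sigma=Q_{12}\xi_++Q_{23}\eta_++Q_{13}(\xi+\eta)_+ .$$
For each pair in the triple, take the contribution of the remaining particle to $Q\dot u\,\mathbf 1_{u>0}$. By (P), the three contributions sum to
$$\begin{aligned}S=-\psi_{13}\Sigma&+(\psi_{23}-\psi_{13})\,\eta\,\big(Q_{12}\mathbf 1_{\xi>0}-Q_{13}\mathbf 1_{\xi+\eta>0}\big)\\&+(\psi_{12}-\psi_{13})\,\xi\,\big(Q_{23}\mathbf 1_{\eta>0}-Q_{13}\mathbf 1_{\xi+\eta>0}\big).\end{aligned}$$
By (7), the last two terms are nonpositive unless $\xi,\eta>0$. In that case their sum is at most $\psi_{13}Q_{13}(\xi+\eta)$. Indeed, since $r\psi$ and $rQ$ increase,
$$(\psi_{23}-\psi_{13})(Q_{12}-Q_{13})\le\psi_{13}\frac{r_{12}}{r_{23}}\cdot Q_{13}\frac{r_{23}}{r_{12}}=\psi_{13}Q_{13},$$
and symmetrically for the other term. In all cases, therefore,
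$$S\le-\psi_{13}(Q_{12}\xi_++Q_{23}\eta_+)\le-\tfrac12\psi_{13}\Sigma .$$
If exactly two positions coincide, then directly $S=-\psi_{13}\Sigma$. If all three coincide, there is no contribution. Averaging over triples and using $\mathbb E_c\psi(r_J)\ge K$ proves (9).

**Step 2: a bounded functional.** Define
$$h=3H\Big(1+\log\frac{2C_0}{r+\ell}\Big),\qquad F=Qu_+-(Q\delta-h)_+,\qquad g=|\sigma|\min\Big(\frac{|\sigma|}K,H\Big)\mathbf 1_{\{u>0\text{ or }\delta<0\}}.$$
Assume $A\ell\le1$. A tilde denotes a quantity for the pair $J$, with $\ell$ replaced by $A\ell$. By (7), $\tilde K\le K$.

Let $\langle\cdot\rangle$ be the average over $c$ with probability density $\psi(r_J+A\ell)/K$. Differentiation gives
$$\dot Q/Q=-\sigma+\beta\langle\tilde\sigma\rangle,\qquad\dot h=-3H\sigma.$$
We claim that $0\le F\le h$ and that, almost everywhere,
$$\dot F-Q\dot u\,\mathbf 1_{u>0}\le-\theta g\,\mathbf 1_{u>0}+\frac hH\langle\tilde g\rangle.\tag{10}$$

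*Case $u\le0$.* Here $Q\delta\le Qk<h$. So $F=0$, and $\dot F=0$ a.e. on this set.

*Case $u>0$ and $Q\delta\le h$.* Here $F=Qu=\sigma/K\le h$. The left side of (10) is
$$\dot Qu=F\big(-\sigma+\beta\langle\tilde\sigma\rangle\big)\le-\theta F\sigma+F\langle\tilde\sigma\,\mathbf 1_{\tilde\sigma>\sigma}\rangle.$$
We have $F\sigma\ge g$. When $\tilde\sigma>\sigma$, we also have $F\le\min(\tilde\sigma/\tilde K,h)$, so $F\tilde\sigma\le(h/H)\tilde g$.

*Case $Q\delta>h$.* Here $F=h-Qk$. By (8), $\sigma/K=Qu>H$, so $g=H\sigma$. Since $\dot k=-\dot u$, the left side of (10) is
$$\dot h-\dot Qk=-3H\sigma+Qk\big(\sigma-\beta\langle\tilde\sigma\rangle\big)\le-H\sigma+H\langle|\tilde\sigma|\,\mathbf 1_{\tilde\sigma<-\sigma}\rangle.$$
When $\tilde\sigma<-\sigma$, we have $\tilde Q|u_J|=|\tilde\sigma|/\tilde K>H\ge\tilde Qk_J$. Thus $\delta_J=u_J+k_J<0$ and $\tilde g=H|\tilde\sigma|$. This proves (10).

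**Step 3: iteration over scales.** Let $m(J)$ be the mass in the closed interval spanned by $J$. Keeping only those particles in the definition of $K$ gives $K\ge m(J)\psi(r_J+A\ell)$. Therefore
$$\mathbb E\langle\tilde g\rangle\le\mathbb E\big[\tilde g/m(J)\big]\le6\,\mathbb E\big[g\text{ at scale }A\ell\big].\tag{11}$$
For the last inequality, choose which of $a,b,c$ are the right and left endpoints of $J$, in six possible ways. Integrating out the middle particle then cancels $m(J)$.

With $A$ fixed, put
$$\Gamma(\ell)=\int_0^\infty\mathbb E(\sigma_++g)\,dt,\qquad\Lambda=1+\log(2C_0/\ell).$$
For each pair we have two bounds.

- The function $F$ vanishes unless $\delta>0$. In that case $\dot r>0$ at every zero of $r$, so $\{t:r>0\}$ is an interval. The integral of $-\dot F$ over this interval, up to any time, is at most $\sup h\le3H\Lambda$.
- If $\delta<0$, then $\{t:r>0\}$ is an initial interval on which $r$ decreases. Hence $\int g\,dt\le H\int|\sigma|\,dt\le H\Lambda$.

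Integrate (10), and use these bounds together with (9) and (11). The result is
$$\Gamma(\ell)\le C\Lambda\big(A+\Gamma(A\ell)\big),$$
with $C$ independent of $A$ and $\ell$. Also, by (5),
$$\Gamma(1)\le(1+H)\int_0^\infty\mathbb E|u|\,dt\le CA.$$
Fix an integer $n>2/\theta$. Given $\ell\in(0,1)$, choose $A=\ell^{-1/n}$ and iterate $n$ times:
$$\int_0^\infty\mathbb E\frac{u_+}{r+\ell}\,dt\le C\Lambda^nA\le C\ell^{-2/n}.$$
For $0<r\le C_0$ we have $\psi(r)\le C\int_0^1\ell^{-\beta}(r+\ell)^{-1}\,d\ell$, as one sees by restricting to $\ell<r/C_0$. Since $\beta+2/n<1$, it follows that
$$\int_0^\infty\mathbb E[\psi(r)u_+]\,dt\le C\int_0^1\ell^{-\beta-2/n}\,d\ell\le C.$$
Finally, for each pair, $\Psi(r_+)$ lies in $[0,\Psi(C_0)]$ and is a primitive of $\psi(r)u\,\mathbf 1_{r>0}$. So the integral with $u_-$ exceeds the one with $u_+$ by at most $\Psi(C_0)$. Pairs with $r<0$ are covered by symmetry. This proves the Proposition and completes the proof of the Theorem. ∎
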